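\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbb{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The degenerate Keller-Segel limit in the whole moderate regime]{Derivation of the Degenerate Keller-Segel System from a Non-Gradient Particle System in the Whole Moderate Regime}
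\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the degenerate parabolic-elliptic Keller-Segel system on $\R^d$, $d\ge3$, for every sub-critical exponent $m>2-2/d$, from $N$ stochastic particles which move down the gradient of the pressure of their mollified density. For $m\neq2$ the forces between the particles are not reciprocal and there is no free energy. The range $\eps$ of the repulsion may be any sequence with $\eps\to0$ and $N\eps^d\to\infty$. The Newtonian attraction may be cut off at the same scale. The noise $\sigma$ vanishes together with $1/N$, subject to $\eps^2\ll\sigma\le N\eps^{d+2}$. We obtain an algebraic rate of convergence towards any bounded weak solution, so free boundaries are allowed. Previously the range of the repulsion in this model was logarithmic in $N$, and the noise was removed in a second limit. The proof derives Darcy's law for each particle configuration from a balance of forces and combines it with stability in $\dot H^{-1}$. For $\sigma\gg\eps$ we also prove propagation of chaos in $L^1$. Our only structural hypothesis on the mollifier is that it is positive definite. For $m=2$ we show that this is necessary: otherwise the limit fails at every moderate scaling.
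\end{abstract}

\maketitle

\section{Introduction}

In a moderately interacting particle system the range $\eps$ of the interaction tends to zero, while the number $N\eps^d$ of particles within that range tends to infinity. Such systems are the usual microscopic models for nonlinear diffusion. The goal of this paper is to obtain from one of them, in a single limit and with an algebraic rate, the degenerate version of the Keller-Segel model \cite{KS},
\begin{equation}\label{KS}
\begin{cases}
\partial_tu=-\nabla\cdot(u\nabla c)+\nabla\cdot(u\nabla p(u)),\qquad p(u)=\frac{m}{m-1}u^{m-1},\\
c=\Phi*u,\qquad u(0,\cdot)=u_0,\qquad x\in\R^d,\ t>0.
\end{cases}
\end{equation}
Here $d\ge3$, $\Phi$ is the fundamental solution of $-\Delta$, and $m>2-2/d$ is sub-critical. We write $\|g\|_s$ for the norm in $L^s(\R^d)$ and $\|g\|_{-1}=\|\nabla\Phi*g\|_2$ for the norm in $\dot H^{-1}(\R^d)$. A \emph{bounded weak solution} on $[0,T]$ is a family of probability densities $u_t$, starting at $u_0$, with $u\in L^\infty((0,T)\times\R^d)$, $\nabla u^m\in L^2((0,T)\times\R^d)$ and $\partial_tu=\dv(\nabla u^m-u\nabla\Phi*u)$ in $L^2(0,T;\dot H^{-1})$. If $u_0$ is bounded and has a finite second moment, such a solution exists for all $T$ and is unique; see \cite{BRB,Sug,CGL1}. In general it has a free boundary and is not smooth.

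Chen, Gvozdik and Li \cite{CGL1,CGL2} proposed a particle model for \eqref{KS} in which every cell follows the gradient of the pressure of the mollified empirical density. For $m=2$ or $m\ge3$, and under an $H^s$ assumption with $s>d/2+2$ on the solutions, they proved propagation of chaos towards \eqref{KS} with an additional viscosity $\sigma\Delta u$. In their work the Newtonian kernel is cut off at distance $N^{-\beta_k}$ with $\beta_k<1/(2d+2)$. The range of the repulsion is a negative power of $\ln N$, and so are the rates. The viscosity is removed afterwards, along a subsequence. This leaves open whether \eqref{KS} describes the particles when the repulsion has algebraic range and the noise vanishes as $N\to\infty$.

Moderate interaction was introduced by Oelschl\"ager \cite{Oe85}, who also treated smooth positive solutions of the quadratic porous medium equation under the condition $N\eps^d\to\infty$ \cite{Oe90}. Logarithmic scalings were used in \cite{Ph,FP,CEW}. Algebraic scalings with a fixed amount of noise were reached in \cite{CHH} for the viscous quadratic equation and in \cite{BC} for a signal-dependent Keller-Segel system. For $m=2$, a rate for the passage from the non-local to the local equation is given in \cite{AZ}. The strongest result known to us is that of Kim and Park \cite{KP}. It covers $N\eps^d\to\infty$ and all $m\ge2$ for the variational model of \cite{FP,CEW}, whose drift contains a second convolution, and it has no singular attraction. It gives a rate for smooth solutions at fixed viscosity. Weak solutions of the degenerate equation are reached there, without a rate, along suitably chosen viscosities and initial data. The method relies on the gradient flow structure, which the model of \cite{CGL2} lacks for $m\ne2$. When $N\eps^d$ stays bounded, the nonlinearity in the limit depends on the kernel \cite{Va,BL}.

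We now describe the particle system. Let $V\ge0$ be a smooth radial function supported in the closed unit ball with $\int V=1$. For a function $W$ we write $W^r=r^{-d}W(\cdot/r)$ and $\widehat W(k)=\int e^{-2\pi ik\cdot x}W(x)dx$. The pressure is cut off by freezing its slope outside $[\lambda,1/\lambda]$:
\begin{equation}\label{plambda}
p_\lambda'(r)=p'\big(\min\{\max\{r,\lambda\},1/\lambda\}\big).
\end{equation}
For $m=2$ this changes nothing. With $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, we consider
\begin{equation}\label{PS}
dX^i_t=\nabla\Phi*V^{\eps_k}*\mu^N_t(X^i_t)\,dt-\nabla p_\lambda(V^{\eps_p}*\mu^N_t)(X^i_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad1\le i\le N.
\end{equation}
The Brownian motions $B^i$ are independent of each other and of the initial positions. The drift is bounded and Lipschitz, so there is a unique strong solution. Up to the form of the cut-offs, this is the system of \cite{CGL2}.

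\begin{assumption}\label{A1}
The kernel is positive definite, that is, $\widehat V\ge0$.
\end{assumption}

\begin{assumption}\label{A2}
With the constant $\kappa=\kappa(d,m)>0$ fixed in Section \ref{sec:conv}, the parameters satisfy
\[
0<\eps_p\le\eps_k\le1,\qquad0<\sigma\le\min\{1,N\eps_p^{d+2}\},\qquad(\eps_p^2/\sigma)^\kappa\le\lambda\le1.
\]
\end{assumption}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$, $m>2-2/d$ and $E_0>0$. Let Assumption \ref{A1} hold, and let $u$ be a bounded weak solution of \eqref{KS} on $[0,T]$. There are constants $C,\gamma>0$, depending only on $d,m,V,T,E_0$ and $\|u\|_{L^\infty}$, with the following property. If Assumption \ref{A2} holds and $\E\int V^{\eps_p}*\mu^N_0\,d\mu^N_0\le E_0$, then
\[
\sup_{t\in[0,T]}\E\|V^{\eps_p}*\mu^N_t-u_t\|_{-1}^2+\E\int_0^T\|V^{\eps_p}*\mu^N_t-u_t\|_2^2\,dt\le C(e_0+\sigma+\eps_k+\lambda)^\gamma,
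\]
where $e_0=\E\|V^{\eps_p}*\mu^N_0-u_0\|_{-1}^2$.
\end{theorem}

The initial positions may be correlated or deterministic. If they are i.i.d.\ with density $u_0$, then the energy condition holds and $e_0\le C\eps_p^2$.

\begin{remark}\label{rem:range}
Every sequence with $\eps_p\to0$ and $N\eps_p^d\to\infty$ is covered. One may take $\eps_k=\eps_p$, $\sigma=\min\{\eps_p,N\eps_p^{d+2}\}$ and $\lambda=(\eps_p^2/\sigma)^\kappa$. For i.i.d.\ data the error is then at most a positive power of $\eps_p+(N\eps_p^d)^{-1}$. In particular $\eps_p=\eps_k=N^{-\beta}$ is allowed for every $\beta\in(0,1/d)$, and the error is a negative power of $N$. If $N\eps_p^{d+2}\ge1$, any noise with $\eps_p^2\ll\sigma\ll1$ is allowed.
\end{remark}

\begin{corollary}[Weak propagation of chaos]\label{weak}
In the setting of Theorem \ref{main}, let the initial positions be i.i.d.\ with density $u_0$, and let $\sigma,\eps_k,\lambda\to0$ as $N\to\infty$. Then for all $t\in[0,T]$ and $l\in\mathbb N$ the law of $(X^1_t,\dots,X^l_t)$ converges weakly to $u_t^{\otimes l}$.
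\end{corollary}

\begin{remark}
Theorem \ref{main} does not contain the results of \cite{CGL2}. We treat only the Newtonian kernel, we need $\eps_k\ge\eps_p$, and we do not couple individual trajectories. For $m\ne2$ our pressure is also cut off near the vacuum. We do not know whether this cut-off, or the restrictions on $\sigma$, can be removed. The exponents $\kappa$ and $\gamma$ are far from optimal.
\end{remark}

The proof does not use an intermediate particle system. Put $\rho=V^{\eps_p}*\mu^N$. The repulsive velocity of particle $i$ is $-p_\lambda'(\rho)\nabla\rho$, evaluated at $X^i$. We read $-\nabla\rho$ as a sum of reciprocal pair forces and $p'_\lambda(\rho)$ as a mobility. Whatever the mobility, a quadratic energy is dissipated, and this bounds the velocities. The noise dissipates the same energy at rate $\sigma/\eps_p^2$ unless $\rho$ is flat at scale $\eps_p$; here we use Assumption \ref{A1}. For $m=2$ this estimate goes back to \cite{Oe85}. Next, the pair forces are the divergence of a stress tensor, as in \cite{Va}, and flatness makes this tensor nearly isotropic. A quantitative form of Allard's strong constancy lemma \cite{Al} then shows that $\rho$ is nearly constant on much larger scales. Hence so is the mobility, and Darcy's law follows. All constants in these steps are powers of the cut-offs. The only use of Gr\"onwall's inequality is in a stability estimate for \eqref{KS} in $\dot H^{-1}$. It adapts the uniqueness proof of \cite{BRB}, which in turn uses Yudovich's argument \cite{Yu}.

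With somewhat more noise the marginals converge strongly.

\begin{theorem}[Propagation of chaos in $L^1$]\label{strong}
In the setting of Theorem \ref{main}, let the initial positions be i.i.d.\ with density $u_0$, where $\int|x|^2u_0<\infty$. Assume in addition that $(\eps_p/\sigma)^\kappa\le\lambda$. Let $u_{N,l}(t)$ be the density of $(X^1_t,\dots,X^l_t)$. Then there are $C,\gamma>0$, independent of $N$, $l$ and the parameters, such that
\[
\int_0^T\|u_{N,l}(t)-u_t^{\otimes l}\|_{L^1(\R^{dl})}\,dt\le Cl(\sigma+\eps_k+\lambda)^\gamma+\frac{Tl^2}N,\qquad1\le l\le N.
\]
\end{theorem}

Formally the limit does not depend on $V$, and in \cite{CGL2} the kernel is an arbitrary radial mollifier. Our last result shows that Assumption \ref{A1} is nevertheless necessary when the noise vanishes. The corresponding phenomenon in equilibrium was found by Gates and Penrose \cite{GP}.

\begin{theorem}[Failure of the limit]\label{fail}
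Let $m=2$, $V(0)>0$, and $\widehat V(k)<0$ for some $k\in\R^d$. There is a constant $C_*=C_*(d,V)$ with the following property. Let $\theta\in(0,1]$, and let $u_0\in C_c^\infty(\R^d)$ be a probability density with $\theta^2|\widehat V(k)|\,\|u_0\|_2^2>C_*$. Let the initial positions be i.i.d.\ with density proportional to
\[
u_0(x)\big(1+\theta\cos(2\pi k\cdot x/\eps_p)\big).
\]
Consider any sequence of parameters with $\eps_p\le\eps_k\to0$, $0<\sigma\to0$ and $N\eps_p^d\to\infty$. Then the initial energy is bounded and $e_0\to0$, but $\E\mu^N$ does not converge to the bounded weak solution of \eqref{KS} in the sense of distributions on $(0,1)\times\R^d$.
\end{theorem}

Thus for $m=2$ and $V(0)>0$ the conclusion of Theorem \ref{main} holds if and only if $\widehat V\ge0$. Every convolution square $V=W*W$ of a radial mollifier $W$ supported in $B_{1/2}$ satisfies this condition. The standard mollifier $C\exp(-1/(1-|x|^2))$ on $\R^3$ does not. Indeed, Assumption \ref{A1} and Poisson's summation formula give $V(0)=\sum_{k\in\mathbb Z^d}\widehat V(k)\ge1$, whereas this kernel has $V(0)\approx0.83$.

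Section \ref{sec:energy} contains the energy estimate, and Section \ref{sec:darcy} derives Darcy's law. Theorem \ref{main} and Corollary \ref{weak} are proved in Section \ref{sec:conv}. Theorems \ref{strong} and \ref{fail} are proved in Sections \ref{sec:strong} and \ref{sec:fail}.

\section{Energy estimate for the particle model \eqref{PS}}\label{sec:energy}

In this section we show that the velocities are bounded and that the density is flat at the scale of the interaction. Assumptions \ref{A1} and \ref{A2} are in force until the end of Section \ref{sec:strong}. We abbreviate
\[
\eps=\eps_p,\qquad\eta=\eps_k,\qquad\delta=\eps^2/\sigma,\qquad a=p_\lambda'.
\]
Then $\eps^2\le\delta\le1$ and $(N\eps^d)^{-1}\le\delta$. The letter $C$ denotes constants with the dependence stated in Theorem \ref{main}. \emph{The letter $K$ denotes constants of the form $C\lambda^{-n}$, where $n$ depends only on $d$ and $m$.} Both may change from line to line. The functions $a$ and $1/a$ and the Lipschitz constant of $a$ are bounded by $K$.

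To an empirical measure $\mu$ we associate
\[
\rho=V^\eps*\mu,\qquad c=\Phi*V^\eta*\mu,\qquad b=\nabla c-a(\rho)\nabla\rho,
\]
so that $b(X^i)$ is the drift in \eqref{PS}. We also set
\begin{gather*}
\cE=\int\rho\,d\mu=\int\widehat V(\eps k)|\widehat\mu(k)|^2dk,\qquad\cG=-\eps^2\int\Delta\rho\,d\mu=4\pi^2\int|\eps k|^2\widehat V(\eps k)|\widehat\mu(k)|^2dk,\\
\cD=\int|b|^2d\mu,\qquad Z=1+\cE+\cD+\cG/\delta.
\end{gather*}
By Assumption \ref{A1}, $\cG\ge0$ and $V(0)=\int\widehat V>0$. A subscript $t$ means that $\mu=\mu_t^N$.

\begin{proposition}\label{energy}
Under the assumptions of Theorem \ref{main}, $\displaystyle\sup_{t\le T}\E\,\cE_t+\E\int_0^TZ_t\,dt\le K$.
\end{proposition}

We need two lemmas. They involve the scaled Sobolev norm $\|F\|_{(\eps)}^2=\sum_{|\alpha|\le d}\eps^{2|\alpha|}\|\partial^\alpha F\|_2^2$. The first one uses $V(0)>0$ but not Assumption \ref{A1}.

\begin{lemma}\label{cubes}
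The following estimates hold for every empirical measure $\mu$.
\begin{enumerate}
\item[(i)] We have $C^{-1}\|\rho\|_2^2\le\cE\le C\|\rho\|_2^2$. If $z\in\R^d$ and $S^+$ is the $3\eps$-neighbourhood of a Borel set $S$, then
\[
\int_S\rho(x-z)\,d\mu(x)\le C\int_{S^+}\big(\rho^2(x)+\rho^2(x-z)\big)dx.
\]
\item[(ii)] If $|W|\le C\ind_{B_1}$ and $r\ge\eps$, then $|W^r|*\mu\le Cr^{-d}\ind_{B_{2r}}*\rho$. Consequently, for $g\in L^1$,
\[
\|W^r*\mu\|_2^2+\int|W^r|*\mu\,d\mu\le C\cE,\qquad\int|g*W^r*\mu|\,d\mu\le C\|g\|_1\cE.
\]
\item[(iii)] We have $\int|F|^2\rho^{-1}d\mu\le C\|F\|_{(\eps)}^2$ and $\int|F|\,d\mu\le C\cE^{1/2}\|F\|_{(\eps)}$.
\item[(iv)] We have $\int c\,d\mu+\|\nabla c\|_{(\eps)}^2\le C\cE^{1-2/d}$ and $\int|\nabla c|\,d\mu\le C(1+\cE)$.
\end{enumerate}\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of diameter $r_0\eps$, where $r_0\le1$ is such that $V\ge V(0)/2$ on $B_{r_0}$. On $Q$ we have $\rho\ge C^{-1}\eps^{-d}\mu(Q)$, so that $\eps^{-d}\mu(Q)^2$ is bounded both by $C\int_Q\rho^2dx$ and by $C\int_Q\rho\,d\mu$. Also $\rho(x)\le C\eps^{-d}\mu(B_\eps(x))$, and a ball of radius $\eps$ meets a bounded number of cubes. Now (i) follows from $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$.

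Part (ii) follows from $\ind_{B_r}\le\ind_{B_{2r}}*V^\eps$ and from (i) with $S=\R^d$.

For (iii), the lower bound on $\rho$ and the Sobolev inequality on each cube give $\int|F|^2\rho^{-1}d\mu\le C\sum_Q\eps^d\sup_Q|F|^2\le C\|F\|_{(\eps)}^2$. The second bound follows by the Cauchy-Schwarz inequality.

For (iv), split $\Phi$ and $\nabla\Phi$ at $|x|=s$ and use (ii). This gives $\int c\,d\mu\le C(s^2\cE+s^{2-d})$ and $\int|\nabla c|d\mu\le C(s\cE+s^{1-d})$, and we take $s=\cE^{-1/d}$ and $s=1$ respectively. Finally $\eta^{|\alpha|}\partial^\alpha\nabla c=\nabla\Phi*g_\alpha$, where $g_\alpha=(\partial^\alpha V)^\eta*\mu$ satisfies $\|g_\alpha\|_1\le C$ and $\|g_\alpha\|_2^2\le C\cE$. The Hardy-Littlewood-Sobolev inequality and interpolation give $\|\nabla\Phi*g_\alpha\|_2^2\le C\|g_\alpha\|_{2d/(d+2)}^2\le C\cE^{1-2/d}$. Since $\eps\le\eta$, this proves (iv).
\end{proof}

\begin{lemma}\label{fourier}
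Let $W$ be one of the functions $\partial_jV$, $V-V*V$, $\partial_j(x_iV)$. Then $\|W^\eps*\mu\|_{(\eps)}^2\le C\cG$.
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to show that $(1+|k|)^{2d}|\widehat W(k)|^2\le C|k|^2\widehat V(k)$. In the first two cases $|\widehat W|\le C|k|\widehat V$, and $\widehat V$ decays rapidly. In the third case $\widehat W=-k_j\partial_i\widehat V$, and we use a local form of Glaeser's inequality \cite{Gl}. Put $M(k)=\widehat V(k)+\sup_{B_1(k)}|D^2\widehat V|$, which decays rapidly. Since $\widehat V\ge0$, Taylor's formula gives $t|\nabla\widehat V(k)|\le\widehat V(k)+t^2M(k)/2$ for $0<t\le1$. Optimizing in $t$ gives $|\nabla\widehat V|^2\le\frac94M\widehat V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $a_\infty=a(1/\lambda)$ and $\cH=\frac12\int(a_\infty\rho-c)\,d\mu$. The drift of $\cH_t$ in It\^o's formula is
\begin{equation}\label{ito}
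\int(a_\infty\nabla\rho-\nabla c)\cdot b\,d\mu+\frac\sigma{N^2}\sum_{i\ne j}\big(a_\infty\Delta V^\eps+V^\eta\big)(X^i-X^j).
\end{equation}
Since $\nabla\rho=(\nabla c-b)/a(\rho)$, and $a(\rho)=a_\infty$ for $\rho\ge1/\lambda$, the first integrand is
\[
-\frac{a_\infty}{a(\rho)}|b|^2+\Big(\frac{a_\infty}{a(\rho)}-1\Big)\nabla c\cdot b\le-\frac{|b|^2}K+K|\nabla c|^2\ind_{\{\rho<1/\lambda\}}.
\]
By Lemma \ref{cubes} (iii) and (iv), its integral is at most $-\cD/K+K\cE^{1-2/d}$. By Lemma \ref{cubes} (ii), the second term in \eqref{ito} is at most
\[
-a_\infty\frac{\cG}\delta+a_\infty|\Delta V(0)|\frac\sigma{N\eps^{d+2}}+C\sigma\cE.
\]
The middle term is at most $K$. Splitting the Fourier integral for $\cE$ at $|k|=L$ gives $\sigma\cE\le CL^d+L^{-2}\cG/\delta$. With a suitable $L\le K$, the last term is therefore at most $K+a_\infty\cG/(2\delta)$. Hence
\[
\E\cH_t+\frac1K\E\int_0^t(\cD_s+\cG_s/\delta)\,ds\le\E\cH_0+K\int_0^t\big(1+(\E\,\cE_s)^{1-2/d}\big)ds.
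\]
Lemma \ref{cubes} (iv) gives $\frac12a_\infty\cE-C\cE^{1-2/d}\le\cH\le\frac12a_\infty\cE$. So the finite number $S=\sup_t\E\,\cE_t$ satisfies $S\le K(1+S^{1-2/d})$. Thus $S\le K$, and the proposition follows.
\end{proof}

\section{Darcy's law for particle configurations}\label{sec:darcy}

This section is deterministic. We fix an empirical measure $\mu$ and compare its flux with the gradient of a function of $\rho$. The errors are linear in $Z$, so that Proposition \ref{energy} controls their expectation. Put
\[
P_\lambda(r)=\int_0^rs\,a(s)\,ds,\qquad\omega=\delta^{1/8},\qquad\ell=\delta^{1/(8d)}.
\]
The function $P_\lambda$ is convex and increasing, and $|P_\lambda(r)-P_\lambda(r')|\le K|r^2-r'^2|$. For a non-negative measure $\nu$ we write $[\nu]_s=\|\ell^{-d}\nu(B_\ell(\cdot))\|_s$. Covering large balls by small ones shows that
\begin{equation}\label{cover}
\|r^{-d}\ind_{B_{4r}}*\nu\|_s\le C[\nu]_s\quad\text{for }r\ge\ell,\qquad[\nu]_s\le C\|V^\ell*\nu\|_s.
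\end{equation}

\begin{proposition}\label{darcy}
The following estimates hold.
\begin{enumerate}
\item[(a)] For all $z\in\R^d$, $\ \|\rho(\cdot+z)-\rho\|_2^2\le\|\rho^2(\cdot+z)-\rho^2\|_1\le K(|z|+\omega)Z$.
\item[(b)] For every vector field $\xi\in C_b^1(\R^d)$,
\[
\Big|\int a(\rho)\nabla\rho\cdot\xi\,d\mu+\int P_\lambda(\rho)\dv\xi\,dx\Big|\le K\delta^{1/(16d)}\|\xi\|_{C^1}Z.
\]
\item[(c)] The quantity $A=[\rho^2]_{3/2}$ satisfies $A\le K(Z^{2/3}+\ell Z)$. Moreover, for $g\in L^1$,
\begin{equation}\label{Abounds}
[\mu]_3\le CA^{1/2},\qquad\big[\,|g*V^\eta*\mu|\,\mu\,\big]_{3/2}\le C\|g\|_1A.
\end{equation}
\end{enumerate}
\end{proposition}

All three parts rest on the next lemma.

\begin{lemma}[Balance of forces]\label{force}
Let $f$ be the vector measure $(\nabla\rho)\mu$, and let $r=\eps\delta^{-1/4}\le\delta^{1/4}$. There is a smooth, compactly supported matrix field $R$ such that
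\begin{equation}\label{balance}
\nabla(\rho^2)=2V^r*f+\dv R,\qquad\|R\|_1\le C\delta^{1/4}Z,\qquad|f|(\R^d)\le KZ.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $f$ follows from $|\nabla\rho|\le K(|b|+|\nabla c|)$ and Lemma \ref{cubes} (iv). For a continuous matrix field $M$ put $B=V^r*M$. With $z=x-y$, we define $R$ by
\[
\int R:M\,dx=\sum_{i,j}\iint\!\!\int_0^1z_i\partial_jV^\eps(z)B_{ij}(x-\theta z)\,d\theta\,d\mu(x)d\mu(y)+\int\rho^2\tr M\,dx.
\]
If $M_{ij}=\partial_i\xi_j$, the first term equals
\[
\iint\nabla V^\eps(x-y)\cdot\big(V^r*\xi(x)-V^r*\xi(y)\big)d\mu\,d\mu=2\int V^r*\xi\cdot df,
\]
because $\nabla V^\eps$ is odd. This is the identity in \eqref{balance}.

To estimate $R$, let $|M|\le1$, so that $\eps|\nabla B|\le C\delta^{1/4}$. We transform the first term in four steps, using Lemmas \ref{cubes} and \ref{fourier}.

First, replacing $B(x-\theta z)$ by $B(x)$ costs $C\delta^{1/4}\cE$.

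Second, $z_i\partial_jV=\partial_j(z_iV)-\ind_{\{i=j\}}V$. So the result equals $-\int\rho\tr B\,d\mu$, up to an error $C(\cE\cG)^{1/2}$.

Third, $\int\rho^2\tr B\,dx=\int V^\eps*(\rho\tr B)\,d\mu$, and
\[
|V^\eps*(\rho\tr B)-\rho\tr B|\le C\delta^{1/4}V^\eps*\rho+C|(V-V*V)^\eps*\mu|.
\]
So we may pass to $-\int\rho^2\tr B\,dx$ at the cost $C\delta^{1/4}\cE+C(\cE\cG)^{1/2}$.

Fourth, replacing $B$ by $M$ costs $C\|V^r*\rho^2-\rho^2\|_1\le Cr\|\rho\|_2\|\nabla\rho\|_2\le C\delta^{-1/4}(\cE\cG)^{1/2}$.

What remains cancels $\int\rho^2\tr M$. Since $(\cE\cG)^{1/2}\le\delta^{1/2}Z$, the bound on $R$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{darcy}]
\underline{\textit{Step 1: proof of (a).}}
Put $G=V^\omega*\rho^2$ and $\Gamma=\Phi-V^\omega*\Phi$. By Newton's theorem $\Gamma$ is supported in $\overline B_\omega$, and by scaling $\|\nabla\Gamma\|_1\le C\omega$. By \eqref{balance},
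\[
\rho^2-G=-\Delta\Gamma*\rho^2=h_1+h_2,\qquad h_1=-2\sum_j\partial_j\Gamma*V^r*f_j,\qquad h_2=-\sum_{i,j}\partial_i\partial_j\Gamma*R_{ij}.
\]
We have $\|h_1\|_1\le K\omega Z$. The map $R\mapsto h_2$ is a Calder\'on-Zygmund operator applied to $R-V^\omega*R$, so it is of weak type $(1,1)$, uniformly in $\omega$ \cite[Chapter II]{St}. Tile $\R^d$ by cubes $Q$ of side $\omega$. On $Q$, the function $h_2$ depends only on the values of $R$ on the tripled cube $3Q$. Kolmogorov's inequality gives
\[
\int_Q|h_2|^{1/2}\le C|Q|^{1/2}\|R\|_{L^1(3Q)}^{1/2}.
\]
Moreover $G\le C|Q|^{-1}\int_{3Q}\rho^2$ on $Q$.

Now we use positivity, as in \cite{Al}. Since $\rho^2\ge0$, the negative part of $\rho^2-G$ is at most $|h_1|+\min\{|h_2|,G\}\le|h_1|+|h_2|^{1/2}G^{1/2}$. Since $\rho^2-G$ has integral zero,
\begin{equation}\label{allard}
\|\rho^2-G\|_1\le2\|h_1\|_1+C\sum_Q\|R\|_{L^1(3Q)}^{1/2}\|\rho^2\|_{L^1(3Q)}^{1/2}\le K\omega Z+C\|R\|_1^{1/2}\cE^{1/2}\le K\omega Z.
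\end{equation}
With $J=V^\omega*V^r$, Lemma \ref{force} also gives
\begin{equation}\label{gradG}
\nabla G=2J*f+V^\omega*\dv R,\qquad\|V^\omega*\dv R\|_1\le C\omega^{-1}\delta^{1/4}Z=C\omega Z.
\end{equation}
Thus $\|\nabla G\|_1\le KZ$. Together with \eqref{allard} this proves the second inequality in (a). The first one holds because $(s-s')^2\le|s^2-s'^2|$ for $s,s'\ge0$.

\smallskip
\underline{\textit{Step 2: proof of (b).}}
Let $\|\xi\|_{C^1}\le1$ and $v=\sqrt G$. Then $\nabla P_\lambda(v)=\frac12a(v)\nabla G$, and $\|P_\lambda(v)-P_\lambda(\rho)\|_1\le K\omega Z$ by \eqref{allard}. So \eqref{gradG} gives
\[
\Big|\int P_\lambda(\rho)\dv\xi\,dx+\int J*(a(v)\xi)\cdot df\Big|\le K\omega Z.
\]
The kernel $J$ is supported in $B_{2\omega}$ and bounded by $C\omega^{-d}$. Hence
\[
|a(\rho)\xi-J*(a(v)\xi)|\le K(\omega+\Theta),\qquad\Theta(x)=\min\Big\{1,\int J(x-y)|\rho(x)-v(y)|\,dy\Big\}.
\]
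It remains to bound $\int\Theta|\nabla\rho|\,d\mu\le K\int\Theta(|b|+|\nabla c|)\,d\mu$.

Since $\eps\le\omega$, we have
\[
\Theta\le|\rho-V^\eps*\rho|+CV^\eps*\Theta_1,\qquad\Theta_1(x)=\omega^{-d}\int_{|z|\le3\omega}|\rho(x)-v(x+z)|\,dz.
\]
For $|z|\le3\omega$, part (a) and \eqref{allard} give $\|\rho-v(\cdot+z)\|_2^2\le\|\rho^2-G(\cdot+z)\|_1\le K\omega Z$. Thus $\|\Theta_1\|_2^2\le K\omega Z$. By Lemmas \ref{cubes} and \ref{fourier},
\[
\int\Theta\,d\mu\le C(\cE\cG)^{1/2}+C\int\rho\,\Theta_1\,dx\le K\omega^{1/2}Z.
\]
As $\Theta^2\le\Theta$, it follows that $\int\Theta|b|\,d\mu\le K\omega^{1/4}Z$. Splitting $\nabla\Phi$ at $|x|=s$ and using Lemma \ref{cubes} (ii), we get $\int\Theta|\nabla c|\,d\mu\le Cs\cE+Ks^{1-d}\omega^{1/2}Z$. The choice $s=\omega^{1/(2d)}=\delta^{1/(16d)}$ proves (b).

\smallskip
\underline{\textit{Step 3: proof of (c).}}
We have $\mu(B_\ell(x))\le\int_{B_{2\ell}(x)}\rho$. With the Cauchy-Schwarz inequality and \eqref{cover} this gives the first bound in \eqref{Abounds}. Lemma \ref{cubes} (i) with $S=B_\ell(x)$ gives $[\rho(\cdot-z)\mu]_{3/2}\le CA$ for every $z$. The second bound then follows from the pointwise estimate in Lemma \ref{cubes} (ii). By H\"older's inequality, and by splitting $\nabla\Phi$ at $|x|=s$, we deduce
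\[
[\mu]_{3/2}\le CA^{1/4},\qquad[\,|b|\mu]_{3/2}\le C\cD^{1/2}A^{1/4},\qquad[\,|\nabla c|\mu]_{3/2}\le CsA+Cs^{1-d}A^{1/4}.
\]
Let $F=V^\ell*\rho^2$. By \eqref{balance} and \eqref{cover}, and because $\ell^{-1-d/3}\delta^{1/4}\le\ell$,
\[
\|\nabla F\|_{3/2}\le C[\,|f|\,]_{3/2}+C\ell^{-1-d/3}\|R\|_1\le KsA+K(s^{1-d}+\cD^{1/2})A^{1/4}+C\ell Z.
\]
By (a) and interpolation between $L^1$ and $L^3$,
\[
\|F\|_1=\|\rho\|_2^2\le2\|\rho-V^\ell*\rho\|_2^2+2\|V^\ell*\rho\|_2^2\le K\ell Z+CA^{3/4}.
\]
The Gagliardo-Nirenberg inequality gives $A\le C\|F\|_{3/2}\le C(\|\nabla F\|_{3/2}+\|F\|_1)$. We choose $s$ with $1/s\le K$ so small that the term $KsA$ is absorbed. Then $A\le KZ^{1/2}A^{1/4}+CA^{3/4}+K\ell Z$, and Young's inequality proves (c).
\end{proof}

\section{Convergence in expectation with algebraic cut-offs}\label{sec:conv}

In this section we compare the particles directly with the weak solution $u$. We do so at the coarse scale $h=\delta^{1/(32d^2)}$, which satisfies $\ell\le h^d$. Put
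\[
\Psi=V^h*V^\eps,\qquad U=\Psi*\mu=V^h*\rho,\qquad w=U-u,\qquad\varphi=\Phi*w,
\]
and
\[
y=\|\nabla\varphi\|_2^2,\qquad\cQ=\int\big(P_\lambda(U)-P_\lambda(u)\big)w\,dx\ge0.
\]
The next lemma is the stability estimate for \eqref{KS}. Its constants do not depend on $\lambda$, and $U$ need not be bounded uniformly. It is the only place where $m>2-2/d$ is used.

\begin{lemma}\label{stab}
There are constants $M,C,c_0>0$ such that, for $\lambda\le1/M$ and all $L\ge1$,
\begin{equation}\label{stab1}
\int\big(U\,\nabla\Phi*V^\eta*U-u\,\nabla\Phi*u\big)\cdot\nabla\varphi\,dx\le\frac12\cQ+CLy+Ce^{-c_0L}+C\eta^2.
\end{equation}
Moreover $\|w\|_2^2\le C(\cQ+\cQ^{1/m^*})$, where $m^*=\max\{m,2\}$.
\end{lemma}

\begin{proof}
Let $q=\min\{m,2\}$, $r=2(q+1)/q$ and $M\ge2+2\|u\|_{L^\infty}$. Until $M$ is fixed, only the constants $C_M$ depend on it. Write $w=w_1+w_2$ with $w_2=w\ind_{\{U>M\}}$, and put $\varphi_i=\Phi*w_i$. Since $a(s)\ge s^{q-2}$ for $s\ge1$, and $u\le U/2$ on $\{U>M\}$,
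\begin{equation}\label{coerc}
\|w_2\|_{q+1}^{q+1}\le\int_{\{U>M\}}U^{q+1}\le C\cQ,\qquad\|w_2\|_1\le\min\{1,CM^{-q}\cQ\}.
\end{equation}
We claim that
\begin{equation}\label{Lr}
\|\nabla\varphi\|_r^r\le C_My+CM^{-q(1-\tau)}\cQ,\qquad\tau=\frac{r-1-r/d}q.
\end{equation}
The condition $q>2-2/d$ is equivalent to $\tau<1$. To prove \eqref{Lr}, note that $|w_1|\le M$ and $\|w_1\|_1\le2$, so $|\nabla\varphi_1|\le C_M$. Distinguishing whether $|\nabla\varphi|\le2C_M$ or not, we get $|\nabla\varphi|^r\le(2C_M)^{r-2}|\nabla\varphi|^2+2^r|\nabla\varphi_2|^r$. Let $1/s=1/r+1/d$, so that $1<s<q+1$. The Hardy-Littlewood-Sobolev inequality and interpolation give
\[
\|\nabla\varphi_2\|_r^r\le C\|w_2\|_s^r\le C\|w_2\|_1^{r-\tau(q+1)}\|w_2\|_{q+1}^{\tau(q+1)}.
\]
Since $r-\tau(q+1)\ge1-\tau$, the claim follows from \eqref{coerc}.

With $\bar c=\Phi*V^\eta*u$, the bracket in \eqref{stab1} equals
\[
U\,V^\eta*\nabla\varphi+w\nabla\bar c+u\,\nabla(V^\eta*\Phi-\Phi)*u.
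\]
The third term has $L^2$ norm at most $C\eta$, so it contributes at most $y+C\eta^2$. Since $\frac1{q+1}+\frac2r=1$, the first term contributes at most
\[
My+C\cQ^{1/(q+1)}\|\nabla\varphi\|_r^2\le My+\tfrac14\cQ+C\|\nabla\varphi\|_r^r.
\]
For the second term we use $w=-\Delta\varphi$ and integrate by parts:
\begin{align*}
\int w\nabla\bar c\cdot\nabla\varphi&=\int\Big(D^2\bar c:\nabla\varphi\otimes\nabla\varphi-\frac12\Delta\bar c\,|\nabla\varphi|^2\Big)\\
&\le CLy+C\int_{\{|D^2\bar c|>L\}}|D^2\bar c|^{q+1}+C\|\nabla\varphi\|_r^r.
\end{align*}
The Calder\'on-Zygmund inequality gives $\|D^2\bar c\|_j\le Cj$ for all $j\ge2$. So the middle integral is at most $L^{q+1-j}(Cj)^j$ for $j\ge q+1$. Taking $j$ proportional to $L$ bounds it by $Ce^{-c_0L}$. We insert \eqref{Lr} and fix $M$ large. This proves \eqref{stab1}.

Finally, for $s\le M\le1/\lambda$ we have $s\,a(s)\ge C^{-1}s^{m^*-1}$, and therefore $\int|w_1|^{m^*+1}\le C\cQ$. Interpolating with $\|w_1\|_1\le2$ gives $\|w_1\|_2^2\le C\cQ^{1/m^*}$. By \eqref{coerc}, $\|w_2\|_2^2\le C\cQ$.
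\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda>1/M$, the assertion follows from Proposition \ref{energy}, because $\|\rho\|_{-1}^2\le C(1+\cE)$. So let $\lambda\le1/M$. We have $u\in H^1(0,T;\dot H^{-1})$, and $U$ is a smooth function of the particle positions. With $\xi=\Psi*\nabla\varphi$, It\^o's formula gives
\[
\frac12\frac d{dt}\E y=\E[I_1+I_2+I_3],
\]
where
\begin{align*}
I_1&=-\int a(\rho)\nabla\rho\cdot\xi\,d\mu+\int u^mw\,dx,\\
I_2&=\int\nabla c\cdot\xi\,d\mu-\int u\,\nabla\Phi*u\cdot\nabla\varphi\,dx,\\
I_3&=-\sigma\int Uw\,dx+\frac\sigma N\|\Psi\|_2^2.
\end{align*}
Since $-w\le u$ and $1/N\le\delta$, we have $I_3\le C\sigma+C\delta h^{-d}\le C(\sigma+h)$.

\smallskip
\underline{\textit{Step 1: the pressure term.}}
Put $\xi_0=V^h*\nabla\varphi$. As $\|w\|_1\le2$, we have $\|\xi_0\|_{C^1}\le Ch^{-d}$ and $\|\xi-\xi_0\|_\infty\le C\eps h^{-d}$. Also $\dv\xi_0=-V^h*w$ and $(\eps+\delta^{1/(16d)})h^{-d}\le2h$. Proposition \ref{darcy} (b) and the bound on $f$ in \eqref{balance} therefore give
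\[
I_1\le-\int\big(V^h*P_\lambda(\rho)-u^m\big)w\,dx+KhZ.
\]
By Jensen's inequality, $V^h*P_\lambda(\rho)-P_\lambda(U)\ge0$. By Proposition \ref{darcy} (a), the integral of this function is
\[
\int\big(P_\lambda(\rho)-P_\lambda(U)\big)dx\le K\cE^{1/2}\|\rho-U\|_2\le Kh^{1/2}Z.
\]
Because of its sign, only the bound $-w\le\|u\|_{L^\infty}$ is needed when we multiply it by $w$. Since $u\le1/\lambda$, we also have $|P_\lambda(u)-u^m|\le C\lambda^{m-1}u$. Hence
\begin{equation}\label{I1}
I_1\le-\cQ+C\lambda^{m-1}+Kh^{1/2}Z.
\end{equation}

\underline{\textit{Step 2: the aggregation term.}}
We claim that
\begin{equation}\label{comm}
\Big|\int\nabla c\cdot\xi\,d\mu-\int U\,\nabla\Phi*V^\eta*U\cdot\nabla\varphi\,dx\Big|\le Kh^{1/(d+1)}Z.
\end{equation}
Write $\nabla\Phi=g_1+g_2$ with $g_2=V^s*\nabla\Phi$, so that $\|g_1\|_1\le Cs$ and $\|\nabla g_2\|_\infty\le Cs^{-d}$. By \eqref{cover} and \eqref{Abounds} we have $\|U\|_3^2\le CA$, and the part of each integral which contains $g_1$ is at most $CsA\|\nabla\varphi\|_3$. The function $g=g_2*V^\eta*\mu$ has Lipschitz constant at most $Cs^{-d}$, and $\Psi$ is supported in $B_{2h}$. Therefore the parts which contain $g_2$ differ by
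\[
\Big|\int\big(\Psi*(g\mu)-U\,\Psi*g\big)\cdot\nabla\varphi\,dx\Big|\le Chs^{-d}\int U|\nabla\varphi|\,dx\le Chs^{-d}(1+A)\|\nabla\varphi\|_3.
\]
We take $s=h^{1/(d+1)}$. It remains to see that $(1+A)\|\nabla\varphi\|_3\le KZ$. Since $\nabla\Phi\in L^1+L^3$,
\[
\|\nabla\varphi\|_3\le C(1+\|U\|_3)\le C\min\{1+A^{1/2},h^{-d}\}.
\]
If $\ell Z\le Z^{2/3}$, Proposition \ref{darcy} (c) gives $(1+A)^{3/2}\le KZ$. Otherwise it gives $(1+A)h^{-d}\le K\ell h^{-d}Z\le KZ$. This proves \eqref{comm}.

\smallskip
\underline{\textit{Step 3: conclusion.}}
By \eqref{I1}, \eqref{comm} and Lemma \ref{stab}, for every $L\ge1$,
\begin{equation}\label{gron}
\frac d{dt}\E y+\E\cQ\le C_1L\,\E y+Ce^{-c_0L}+C(\sigma+\eta+\lambda^{m-1})+Kh^{1/(d+1)}\E Z.
\end{equation}
By Proposition \ref{energy}, the time integral of the last term is at most $Kh^{1/(d+1)}$. Assumption \ref{A2} gives $h\le\lambda^{1/(32\kappa d^2)}$. We fix $\kappa=\kappa(d,m)$ so small that $Kh^{1/(d+1)}\le C\lambda$ for each of the finitely many constants $K$ in this paper.

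Let $e_1=e_0+\sigma+\eta+\lambda^{\min\{1,m-1\}}$, which is bounded by $C$. Then $\E y(0)\le2e_0+Ch^2\le Ce_1$. On an interval $I=[t_0,t_1]\subset[0,T]$ of length at most $c_0/(2C_1)$, Gr\"onwall's inequality turns \eqref{gron} into
\[
\sup_I\E y+\int_I\E\cQ\,dt\le Ce^{c_0L/2}(x+e^{-c_0L}),\qquad x=\E y(t_0)+e_1.
\]
With $L=1+c_0^{-1}\max\{0,\ln(1/x)\}$, the right-hand side is at most $C(x^{1/2}+x)$. After a bounded number of such intervals we arrive at
\[
\sup_{[0,T]}\E y+\int_0^T\E\cQ\,dt\le Ce_1^{\gamma_1}
\]
for some $\gamma_1>0$. By Lemma \ref{stab}, $\E\int_0^T\|w\|_2^2dt\le Ce_1^{\gamma_1/m^*}$. Finally $\|\rho-U\|_{-1}^2\le Ch^2\cE$, and $\|\rho-U\|_2^2\le KhZ$ by Proposition \ref{darcy} (a). By Proposition \ref{energy} and the choice of $\kappa$, both errors contribute at most $C\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
For i.i.d.\ data, $\E\,\cE_0\le\|u_0\|_\infty+V(0)/(N\eps^d)\le C$ and
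\[
e_0=\|V^\eps*u_0-u_0\|_{-1}^2+\E\|V^\eps*(\mu^N_0-u_0)\|_{-1}^2\le C\eps^2+CN^{-1}\eps^{2-d}\le C\eps^2.
\]
For $g\in C_c^\infty(\R^d)$ we have $|\int g\,d\mu^N_t-\int gu_t|\le\eps\|\nabla g\|_\infty+\|\nabla g\|_2\|\rho_t-u_t\|_{-1}$. Both measures have mass one, so $\mu^N_t\to u_t$ weakly in probability. For exchangeable particles this is equivalent to the assertion \cite[Proposition 2.2]{Sz}.
\end{proof}

\section{Propagation of chaos in $L^1$}\label{sec:strong}

Theorem \ref{main} controls the marginals above the scale $\eps$. Below that scale we use the Fisher information, in the spirit of \cite{HM}.

\begin{proof}[Proof of Theorem \ref{strong}]
Let $u_N(t)$ be the joint density of the particles. Put $S=N^{-1}\int u_N\ln u_N$ and $I=N^{-1}\int|\nabla u_N|^2/u_N$. The Kolmogorov forward equation and Young's inequality give the usual entropy estimate
\[
S(T)+\frac\sigma2\int_0^TI\,dt\le S(0)+\frac1{2\sigma}\E\int_0^T\cD_t\,dt.
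\]
Here $S(0)\le\ln\|u_0\|_\infty$. Comparison with a Gaussian gives $S(T)\ge-C-\E|X^1_T|^2$, and $\E|X^1_T|^2\le K$ by \eqref{PS} and Proposition \ref{energy}. Hence $\int_0^TI\,dt\le K/\sigma^2$. By exchangeability $\|\nabla_{x_i}u_{N,l}\|_{L^1}\le I^{1/2}$ for each $i\le l$, so
\[
\int_0^T\|u_{N,l}-(V^\eps)^{\otimes l}*u_{N,l}\|_{L^1}\,dt\le lK\eps/\sigma\le Cl\lambda.
\]
In the last step we used $\eps/\sigma\le\lambda^{1/\kappa}$ and the choice of $\kappa$.

Expand $\E[\rho^{\otimes l}]$ as an average over $l$-tuples of particles. Each tuple of distinct particles contributes $(V^\eps)^{\otimes l}*u_{N,l}$, and the proportion of the other tuples is at most $l^2/(2N)$. Therefore
\[
\|(V^\eps)^{\otimes l}*u_{N,l}-u^{\otimes l}\|_{L^1}\le l^2/N+l\,\E\|\rho-u\|_1.
\]
The second moment of $u_t$ is bounded on $[0,T]$, as one sees by testing \eqref{KS} with truncations of $|x|^2$. As in \cite{CGL2}, we split the integral at $|x|=L$ and optimize in $L$:
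\[
\|\rho-u\|_1=2\int(u-\rho)_+\le C\inf_{L>0}\big(L^{d/2}\|\rho-u\|_2+L^{-2}\big)\le C\|\rho-u\|_2^{4/(d+4)}.
\]
Theorem \ref{main} completes the proof.
\end{proof}

\section{Kernels which are not positive definite}\label{sec:fail}

In this section $m=2$, and Assumptions \ref{A1} and \ref{A2} are dropped. The system \eqref{PS} is now a gradient system. We compare the energy available to the particles with the action needed to follow $u$, as in the scheme of Sandier and Serfaty \cite{SS}. The oscillation in the initial data lowers the energy, and what is left is not enough.

\begin{proof}[Proof of Theorem \ref{fail}]
The initial densities $u_0^N$ are uniformly bounded, have a common compact support, and converge weakly to $u_0$. So they converge in $\dot H^{-1}$. As in the proof of Corollary \ref{weak}, the initial energy is bounded and $e_0\to0$.

\smallskip
\underline{\textit{Step 1: the action of the solution.}}
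Put $\mathcal F(u)=\int u^2-\frac12\int u\,\Phi*u$. We test \eqref{KS} with $\Phi*u$ and with $\sqrt{u^2+s}-\sqrt s$, using the chain rule of \cite{AL}, and let $s\downarrow0$. With $v=\nabla\Phi*u-u^{-1}\nabla u^2$ on $\{u>0\}$, this gives
\[
\frac d{dt}\int u^2=-\frac{16}9\int|\nabla u^{3/2}|^2+\int u^3,\qquad\int_0^1\!\!\int u|v|^2=\mathcal F(u_0)-\mathcal F(u_1).
\]
Since $u$ has mass one, $(\int u^2)^2\le\int u^3\le C\|\nabla u^{3/2}\|_2^{2d/(d+1)}$. So $\frac d{dt}\int u^2\le C-(\int u^2)^2$. Hence $\int u_1^2\le C_d$, with a constant which does not depend on $u_0$, and
\begin{equation}\label{need}
\int_0^1\!\!\int u|v|^2\ge\mathcal F(u_0)-C_d.
\end{equation}
The field $v$ is the limit of $\nabla(\Phi*u-2\sqrt{u^2+s})$ in $L^2(u\,dxdt)$. As $u$ is bounded, $v$ is also a limit in that space of gradients of functions in $C_c^\infty((0,1)\times\R^d)$.

\smallskip
\underline{\textit{Step 2: the action of the particles.}}
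Let $\cH=\int\rho\,d\mu-\frac12\int c\,d\mu$, and let $u_N$ and $S$ be as in Section \ref{sec:strong}. The drift of particle $i$ is $-N\nabla_{x_i}\cH$. So $u_N$ solves the continuity equation with velocities $v_i=-N\nabla_{x_i}\cH-\sigma\nabla_{x_i}\ln u_N$, and the free energy identity reads
\[
\mathcal A_N:=\int_0^1\frac1N\sum_i\E|v_i|^2\,dt=\E\cH_0-\E\cH_1+\sigma\big(S(0)-S(1)\big).
\]
By Lemma \ref{cubes} (iv), $\cH\ge-C_V$, where $C_V$ depends only on $d$ and $V$. The entropy $S(0)$ is bounded above. Moreover
\[
-S(1)\le C+\E|X^1_1|^2\le C+2\E|X^1_0|^2+2\mathcal A_N.
\]
Since $\sigma\to0$, we get $\limsup\mathcal A_N\le\limsup\E\cH_0+C_V$.

Write $\chi(x)=\cos(2\pi k\cdot x/\eps)$, and note that $k\ne0$. We have $V^\eps*(u_0\chi)=\widehat V(k)u_0\chi+O(\eps)$ uniformly. Since $N\eps^d\to\infty$, it follows that
\[
\E\int\rho_0\,d\mu^N_0\to\Big(1+\frac{\theta^2}2\widehat V(k)\Big)\int u_0^2.
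\]
Also $\Phi*V^\eta*u_0^N\to\Phi*u_0$ locally uniformly, and the diagonal terms in $\int c\,d\mu$ are non-negative. Therefore
\begin{equation}\label{have}
\limsup_{N\to\infty}\mathcal A_N\le\mathcal F(u_0)-\frac{\theta^2}2|\widehat V(k)|\,\|u_0\|_2^2+C_V.
\end{equation}

\underline{\textit{Step 3: comparison.}}
Suppose that $\E\mu^N\to u$ in distributions. For $\psi\in C_c^\infty((0,1)\times\R^d)$, the continuity equation for $u_N$ gives
\[
-\E\int_0^1\!\!\int\partial_t\psi\,d\mu^N_tdt=\int_0^1\frac1N\sum_i\E\big[v_i\cdot\nabla\psi(t,X^i_t)\big]dt\le\mathcal A_N^{1/2}\Big(\E\int_0^1\!\!\int|\nabla\psi|^2d\mu_t^Ndt\Big)^{1/2}.
\]
The left-hand side converges to $-\iint u\,\partial_t\psi=\iint u\,v\cdot\nabla\psi$. We let $N\to\infty$, and then let $\nabla\psi\to v$ in $L^2(u\,dxdt)$. This yields $\iint u|v|^2\le\limsup\mathcal A_N$. By \eqref{need} and \eqref{have}, $\theta^2|\widehat V(k)|\,\|u_0\|_2^2\le2(C_d+C_V)$. With $C_*=2(C_d+C_V)$ this contradicts the hypothesis.
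\end{proof}

\end{document}
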